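# Generators and Gröbner Bases for Sparse Factor Analysis Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sparse factor analysis model, each observed variable loads on a prescribed subset of the latent factors. Drton, Grosdos, Portakal and Sturma found a Gröbner basis for the ideal of invariants when there are two factors with two common children. We remove the restriction on the overlap. For every sparse two-factor model we give an explicit Gröbner basis with squarefree initial ideal, and we prove their conjecture that the ideal is generated by off-diagonal minors and pentads. If both factors have a pure child and the overlap is at least three, no 2-delightful term order exists, so a different method is needed. We also obtain a determinantal Gröbner basis for any number of factors, provided that the pairs of variables shared by several factors are disjoint.

## 1. Introduction

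Factor analysis models a random vector $X=(X_v)_{v\in V}$ as $X=\Lambda Y+\varepsilon$, with independent standardized factors $Y=(Y_h)_{h\in\mathcal H}$ and independent noise. Sparsity is encoded by a graph $G$ with edges from $\mathcal H$ to $V$: the loading $\lambda_{vh}$ vanishes unless $v$ belongs to the set $\operatorname{ch}(h)$ of children of $h$. Let $p=|V|$ and $m=|\mathcal H|$, and write $\operatorname{jpa}(\{u,v\})$ for the set of joint parents of $u$ and $v$. The noise variances are free parameters, so the relations among the covariances are generated in the ring $R=\mathbb R[\sigma_{uv}:u<v]$, where $\sigma_{vu}=\sigma_{uv}$. The *ideal of invariants* $I(G)\subseteq R$ is the kernel of
$$\sigma_{uv}\longmapsto\sum_{h\in\operatorname{jpa}(\{u,v\})}\lambda_{uh}\lambda_{vh}.$$
It is the join $I_1*\cdots*I_m$ of the toric ideals of the individual factors. A term order is *delightful* for $G$ (2-delightful if $m=2$) if $\operatorname{in}(I(G))=\operatorname{in}(I_1)*\cdots*\operatorname{in}(I_m)$.

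The ideals of full factor models were studied in [DSS]. For one factor, a Gröbner basis is due to De Loera, Sturmfels and Thomas [DST]. For the full two-factor ideal $I_{p,2}$, Sullivant [Su] found a Gröbner basis by the delightful strategy of [SS], and Brouwer and Draisma [BD] proved generation by off-diagonal $3\times3$-minors and pentads.

The closest work to ours is that of Drton, Grosdos, Portakal and Sturma [DGPS]. They describe the variety of every sparse two-factor model set-theoretically. When the overlap $|\operatorname{ch}(h_1)\cap\operatorname{ch}(h_2)|$ equals two, they find a Gröbner basis [DGPS, Theorem 3.13]. For larger overlaps and for more factors they pose a conjecture and two questions, which to our knowledge have remained open. The subsequent paper [SKPD] concerns identifiability.

**Example 1.1.** Let $\operatorname{ch}(h_1)=\{a,i,k,l\}$ and $\operatorname{ch}(h_2)=\{b,i,k,l\}$, and put $\Delta_{xy}=\sigma_{ax}\sigma_{by}-\sigma_{ay}\sigma_{bx}$. By Theorem 3.3 below, $I(G)$ is generated by $\sigma_{ab}$ and
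$$\sigma_{ai}\sigma_{bi}\sigma_{kl}\Delta_{kl}-\sigma_{ak}\sigma_{bk}\sigma_{il}\Delta_{il}+\sigma_{al}\sigma_{bl}\sigma_{ik}\Delta_{ik},$$
which is the pentad with $\sigma_{ab}$ set to zero. Such six-term quintics were observed computationally in [DGPS].

Section 2 collects facts on standard monomials. Section 3 treats two factors with arbitrary overlap. Theorem 3.3 proves [DGPS, Conjecture 4.1], Corollary 3.5 answers [DGPS, Question 1] negatively, and Theorem 3.6, our main result, gives the Gröbner basis. The method is to merge the pure children of each factor into a single node. The model then becomes a hyperplane section of the variety of symmetric matrices of rank at most two, and we count initial monomials by an explicit injection.

Section 4 allows any number of factors. Theorem 4.2 gives a Gröbner basis when the shared pairs are disjoint. Its special case Corollary 4.3 answers [DGPS, Question 2] on chains of factors affirmatively.

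## 2. Standard Monomials

Let $W$ be a finite linearly ordered set and let $P_W=\mathbb R[\sigma_{xy}:x\le y]$, graded by $\deg\sigma_{xy}=\epsilon_x+\epsilon_y\in\mathbb N^W$. We identify $\sigma_{xy}$ with the *chord* $(x,y)$, which is a *loop* if $x=y$. The chord $(x',y')$ lies *inside* $(x,y)$ if $x<x'\le y'<y$. Two chords are *disjoint* if one lies inside the other or one ends strictly before the other begins. Otherwise they *meet*. These words have their usual meaning when $W$ is drawn on a circle.

A *thrackle* is a monomial whose chords pairwise meet. Equivalently, its chords $(x_s,y_s)$ can be listed so that $x_1\le\dots\le x_r\le y_1\le\dots\le y_r$. Hence each $d\in\mathbb N^W$ with even sum $|d|$ is the degree of exactly one thrackle $\theta(d)$. Every monomial of degree $d$ has at least $(d_x-|d|/2)_+$ loops at $x$, and $\theta(d)$ has exactly this many.

A term order on $P_W$ or on $R$ is *sorting* if each product of two disjoint chords is larger than the thrackle of the same degree. Then $\theta(d)$ is the smallest monomial of degree $d$. The circular term orders used in [Su, DGPS] are sorting [DST, Theorem 2.1]. So is the lexicographic order defined by
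$$\sigma_{xy}\succ\sigma_{x'y'}\iff x>x',\ \text{ or }\ x=x'\text{ and }y<y'.\tag{1}$$
Indeed, of two disjoint chords, the one that begins later is larger than both chords of the corresponding thrackle.

Given subsets $W_1,\dots,W_m\subseteq W$, call a monomial *colorable* if it equals $\theta(d_1)\cdots\theta(d_m)$ with $d_h$ supported on $W_h$. In characteristic zero, the standard monomials of a join of monomial ideals are the products of standard monomials of these ideals [SS, Section 2]. So for $W_h=\operatorname{ch}(h)$ and a sorting order on $R$, the colorable monomials are those outside $\operatorname{in}(I_1)*\cdots*\operatorname{in}(I_m)$. The next lemma is a concrete form of the inclusion $\operatorname{in}(I*J)\subseteq\operatorname{in}(I)*\operatorname{in}(J)$ of Simis and Ulrich [SU].

**Lemma 2.1.** *Suppose that $f$ has the colorable initial monomial $\theta(d_1)\cdots\theta(d_m)$ for a sorting order. Then $\prod_{x,h}\lambda_{xh}^{(d_h)_x}$ occurs in the image of $f$ under $\sigma_{xy}\mapsto\sum_{h:\,x,y\in W_h}\lambda_{xh}\lambda_{yh}$.*

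*Proof.* This term occurs in the image of a monomial $\mu$ exactly when $\mu=\mu_1\cdots\mu_m$ with $\deg\mu_h=d_h$. In that case $\mu\succeq\theta(d_1)\cdots\theta(d_m)$. So only the initial monomial of $f$ contributes to it. ∎

Let $\Gamma(\mu)$ be the graph on the chords of $\mu$ in which disjoint chords are adjacent. We call $\mu$ *bipartite* if $\Gamma(\mu)$ is bipartite, that is, if $\mu$ is a product of two thrackles. We use two results on the full model.

**Theorem 2.2.**

(a) [Su, Theorems 2.6 and 3.1] *For a circular term order, the standard monomials of $I_{p,2}$ are the bipartite monomials of $R$.*

(b) [BD, Theorem 1.1 ff.] *The ideal $I_{p,2}$ is generated by the off-diagonal $3\times3$-minors and the pentads. The pentad on five nodes $1,\dots,5$ is $\frac1{10}\sum_{\pi\in S_5}\operatorname{sgn}(\pi)\,\sigma_{\pi_1\pi_2}\sigma_{\pi_2\pi_3}\sigma_{\pi_3\pi_4}\sigma_{\pi_4\pi_5}\sigma_{\pi_5\pi_1}$.*

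By Lemma 2.1, bipartite monomials are standard for every sorting order. Since they form a basis of $R/I_{p,2}$, part (a) holds for all sorting orders. These orders therefore share one reduced Gröbner basis $\mathcal G_p$ of $I_{p,2}$, the reduction of the explicit basis in [Su].

We need a version of (a) that keeps track of loops. Define $\rho:P_W\to\mathbb R[\xi,\eta]$ by $\rho(\sigma_{xy})=\xi_x\xi_y+\eta_x\eta_y$, and write $\equiv$ for congruence modulo $\ker\rho$. For $x\in W$ consider the convex function
$$\ell_x(d,d')=(d_x-|d|/2)_++(d'_x-|d'|/2)_+ .$$

**Lemma 2.3.** *Let $g\in P_W$.*

(a) *There is a unique linear combination $\operatorname{NF}(g)\equiv g$ of bipartite monomials. If the initial monomial of $g$ in the order (1) is bipartite, it is also the initial monomial of $\operatorname{NF}(g)$.*

(b) *For every $x\in W$,*
$$\deg_{\sigma_{xx}}\operatorname{NF}(g)=\max\{\ell_x(d,d'):\xi^d\eta^{d'}\text{ occurs in }\rho(g)\}\le\deg_{\sigma_{xx}}g.$$

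*Proof.* (a) A product of $r$ chords is the image of a perfect matching on $\{1,\dots,2r\}$ under a weakly increasing map to $W$. Such a map sends thrackles to thrackles and $I_{2r,2}$ into $\ker\rho$. Existence thus follows from Theorem 2.2(a). By Lemma 2.1, no element of $\ker\rho$ has a bipartite initial monomial. This gives uniqueness. It also gives $\operatorname{in}(\operatorname{NF}(\mu))\preceq\mu$ for each monomial $\mu$, which implies the last assertion.

(b) Let $c$ be the maximum. On every term of $\rho(\mu)$, the value of $\ell_x$ is at most the number of loops of $\mu$ at $x$. So $c$ is at most both degrees in the statement. By Lemma 2.1, the initial monomial $\theta(d)\theta(d')$ of $\operatorname{NF}(g)$ has $\ell_x(d,d')\le c$ loops at $x$. After subtracting the initial term, all terms of the image still satisfy $\ell_x\le c$. Induction on the number of terms gives $\deg_{\sigma_{xx}}\operatorname{NF}(g)\le c$. ∎

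## 3. Invariants of Two-Factor Models with Arbitrary Overlap

Let $\mathcal H=\{h_1,h_2\}$. A node $v$ without parents only adds the variables $\sigma_{uv}$ to $I(G)$, so we assume that there is no such node. Then $V$ is partitioned into
$$A=\operatorname{ch}(h_1)\setminus\operatorname{ch}(h_2),\qquad B=\operatorname{ch}(h_2)\setminus\operatorname{ch}(h_1),\qquad C=\operatorname{ch}(h_1)\cap\operatorname{ch}(h_2).$$
Order $V$ so that $B<A<C$. Throughout, $a$ denotes an element of $A$ and $b$ an element of $B$.

Let $W=\{\beta,\alpha\}\cup C$ with $\beta<\alpha<C$. Sending $B$ to $\beta$ and $A$ to $\alpha$ defines a homomorphism $R\to P_W$, $f\mapsto\bar f$, which we call the *collapse*. It preserves thrackles and bipartite monomials, maps $I_{p,2}$ into $\ker\rho$, and creates no loops in $C$.

### 3.1. Generators

**Lemma 3.1.** *For $f\in I(G)$ there is a linear combination $g$ of bipartite monomials such that $\bar f\equiv\sigma_{\alpha\beta}\,g$ and $\deg_{\sigma_{xx}}g\le\deg_{\sigma_{xx}}\bar f$ for all $x\in W$. If $f$ is multihomogeneous, so is $g$.*

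*Proof.* The polynomial $F=\rho(\bar f)$ is invariant under the simultaneous action of $O(2)$ on the vectors $(\xi_x,\eta_x)$. Since $f\in I(G)$, it vanishes when $\eta_\alpha=\xi_\beta=0$. By invariance, it vanishes at all real zeros of $q=\xi_\alpha\xi_\beta+\eta_\alpha\eta_\beta$. These are Zariski dense in the irreducible quadric $q=0$, so $F=qF'$ with $F'$ invariant. By the first fundamental theorem for the orthogonal group [We], every invariant is a polynomial in the inner products. Hence $F'=\rho(g)$ for some $g=\operatorname{NF}(g)$, which is multihomogeneous if $f$ is.

Let $c=\deg_{\sigma_{xx}}\bar f$. By Lemma 2.3(b) and convexity, $\ell_x\le c$ on the Newton polytope of $F$. This polytope is the Minkowski sum of those of $q$ and $F'$. Put $\epsilon=\epsilon_\alpha+\epsilon_\beta$. Each exponent $(d,d')$ of $F'$ then satisfies
$$\ell_x(d+\epsilon,d')\le c\quad\text{and}\quad\ell_x(d,d'+\epsilon)\le c.$$
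For $x\in\{\alpha,\beta\}$, both left-hand sides equal $\ell_x(d,d')$. For $x\in C$ we have $c=0$, and each inequality forces one summand of $\ell_x(d,d')$ to vanish. Thus $\ell_x(d,d')\le c$ in all cases, and Lemma 2.3(b) completes the proof. ∎

Let $\mathcal T\subseteq I(G)$ be the set of tetrads $\sigma_{uv}\sigma_{u'v'}-\sigma_{uv'}\sigma_{u'v}$ on four distinct nodes, with $u,u'$ both in $A$ or both in $B$. They collapse to zero. Call a monomial of $R$ *reduced* if it contains no variable $\sigma_{ab}$, its chords with an endpoint in $A$ pairwise meet, and its chords with an endpoint in $B$ pairwise meet.

**Lemma 3.2.**

(a) *If two disjoint chords both have an endpoint in $A$, or both in $B$, then their product minus the thrackle of the same degree belongs to $\mathcal T$.*

(b) *A reduced monomial is determined by its multidegree and its collapse.*

*Proof.* (a) Four nodes have three perfect matchings. The difference of two of them is the minor whose row and column sets are the pairs of the third. We need one of these pairs to lie in $A$. This is clear if at least three of the nodes are in $A$. If exactly two are, they are consecutive among the four. Then neither the given chords nor the thrackle pair them, so the third matching does. The same argument applies to $B$.

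(b) The chords with an endpoint in $A$ form a thrackle. Its degree on $A$ is given, and its degree at $x\in C$ is the exponent of $\sigma_{\alpha x}$ in the collapse. This determines the thrackle. The same holds for $B$, and chords within $C$ are unchanged by the collapse. ∎

**Theorem 3.3.** *For every sparse two-factor model,*
$$I(G)=I_{p,2}+\langle\sigma_{ab}:a\in A,\ b\in B\rangle+\langle\mathcal T\rangle.$$
*Hence $I(G)$ is generated by the variables $\sigma_{ab}$, the tetrads in $\mathcal T$, the off-diagonal $3\times3$-minors and the pentads.*

*Proof.* The inclusion $\supseteq$ is clear. Let $f\in I(G)$ be homogeneous of multidegree $d$, and take $g$ from Lemma 3.1.

Every monomial $\nu$ of $\sigma_{\alpha\beta}g$ is the collapse of a monomial of $R$ of degree $d$. Indeed, $\nu$ has no loops in $C$. If it has $j$ loops at $\alpha$, then some monomial of $f$ has at least $j$ chords within $A$, counted with multiplicity. Lift the loops to $j$ of these chords, and distribute the remaining degree on $A$ arbitrarily over the other endpoints at $\alpha$. Treat $\beta$ in the same way. We obtain $f_1\in\langle\sigma_{ab}:a\in A,\ b\in B\rangle$ of degree $d$ with $\bar f_1=\sigma_{\alpha\beta}g$.

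Modulo $I_{p,2}$, write $f-f_1$ as a combination $f_2$ of bipartite monomials. Then $\bar f_2\in\ker\rho$ is a combination of bipartite monomials, so $\bar f_2=0$ by Lemma 2.3(a). Delete the terms of $f_2$ that contain some $\sigma_{ab}$, and reduce the others by the tetrads of Lemma 3.2(a). The result is a combination of reduced monomials of degree $d$ whose collapse is zero. It vanishes by Lemma 3.2(b). The last assertion follows from Theorem 2.2(b). ∎

In the notation of [DGPS], the ideal $M_{p,2}$ is generated by all $3\times3$-minors of the symmetric matrix $\Sigma=(\sigma_{uv})$. The ideal $M_{\le1}(G)$ is generated by the minors of size $j\le2$ for which fewer than $j$ factors have children among both the rows and the columns.

**Corollary 3.4.** *For every overlap, $I(G)=(M_{p,2}+M_{\le1}(G))\cap R$. In particular, this elimination ideal is prime.*

*Proof.* The right-hand side vanishes on all matrices $\Lambda\Lambda^\top$ of the model. It contains $I_{p,2}=M_{p,2}\cap R$, the variables $\sigma_{ab}$ and $\mathcal T$. ∎

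**Corollary 3.5.** *Suppose that $A$ and $B$ are nonempty. Then a 2-delightful term order exists if and only if $|C|\le2$.*

*Proof.* Existence for $|C|\le2$ is a case of Theorem 4.2 below; for $|C|=2$ it is [DGPS, Theorem 3.13]. Now fix any term order, nodes $a$ and $b$, and three nodes of $C$. Let $i$ range over these three nodes, and let $j,k$ be the other two.

The three monomials $\sigma_{ai}\sigma_{jk}$ are congruent modulo $I_1$, so two of them lie in $\operatorname{in}(I_1)$. Likewise, two of the monomials $\sigma_{bi}\sigma_{jk}$ lie in $\operatorname{in}(I_2)$. Choose $i$ for which both memberships hold. Since $\sigma_{bi}\in I_1$ and $\sigma_{ai}\in I_2$, the monomial $\sigma_{ai}\sigma_{bi}\sigma_{jk}$ lies in $\operatorname{in}(I_1)*\operatorname{in}(I_2)$. But by Theorem 3.3, the component of $I(G)$ in this multidegree is spanned by $\sigma_{ab}\sigma_{ij}\sigma_{ik}$. ∎

### 3.2. Gröbner Basis

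Order the monomials of $R$ by comparing their collapses in the order (1) on $P_W$, and break ties by the order (1) on $P_V$. This term order $\prec$ is sorting, because thrackles collapse to thrackles.

Let $[\,u_1\cdots u_j\mid v_1\cdots v_j\,]$ denote the minor of $\Sigma$ with the indicated rows and columns, *after setting all diagonal entries and all $\sigma_{ab}$ to zero*. Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. We define four families of polynomials. Indices other than $a$ and $b$ lie in $C$ unless stated otherwise.

1. **Cubics.** For $x<k<l$ and $y\ne x$ outside the interval $[k,l]$, take $[\,a\,x\,k\mid b\,y\,l\,]$. Its *marked monomial* is $\sigma_{ay}\sigma_{bx}\sigma_{kl}$.

2. **Quartics.** For $u<i<v$ and $i<k<l$ with $v\notin[k,l]$, take
$$[\,a\,i\,u\,k\mid b\,i\,v\,l\,]+\sigma_{iv}[\,a\,u\,k\mid b\,i\,l\,]+\sigma_{ui}[\,a\,i\,k\mid b\,v\,l\,].$$
Its marked monomial is $\sigma_{ai}\sigma_{bi}\sigma_{kl}\sigma_{uv}$.

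3. **Quintics.** Let $u'<u<i<v<v'$ and $i<k<l$, where $u',u\in V$ are not both in $A$ and not both in $B$. Take
$$[\,a\,i\,k\mid b\,i\,l\,]\,[\,u\,u'\mid v\,v'\,]+\sigma_{al}\sigma_{bk}[\,i\,u\,u'\mid i\,v\,v'\,].$$
Its marked monomial is $\sigma_{ai}\sigma_{bi}\sigma_{kl}\sigma_{uv}\sigma_{u'v'}$.

4. **Zigzags.** For $n\ge2$ and
$$x_1<k_1\le x_2<k_2\le\dots\le x_n<k_n\le l_1<y_1\le l_2<y_2\le\dots\le l_n<y_n,\tag{2}$$
put $X_j=\{x_j,k_j\}$ and $Y_j=\{l_j,y_j\}$, and take the matrix product
$$\Sigma_{a,Y_1}\,J\,\Sigma_{Y_1,X_1}\,J\,\Sigma_{X_1,Y_2}\,J\cdots J\,\Sigma_{Y_n,X_n}\,J\,\Sigma_{X_n,b}.$$
Its marked monomial is $\sigma_{ay_1}\sigma_{bx_n}\prod_{j\le n}\sigma_{k_jl_j}\prod_{j<n}\sigma_{x_jy_{j+1}}$.

The zigzags are analogues for paths of the master polynomials that Sullivant [Su] attaches to odd cycles.

**Theorem 3.6.** *For every sparse two-factor model, the variables $\sigma_{ab}$, the tetrads $\mathcal T$, the basis $\mathcal G_p$ and the four families above form a Gröbner basis of $I(G)$ with respect to $\prec$. The initial ideal is squarefree.*

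We first verify the marked monomials. Then we show by counting that no further initial monomials are needed.

**Lemma 3.7.** *Each polynomial in the four families lies in $I(G)$ and contains its marked monomial. All its other monomials have strictly smaller collapse.*

*Proof.* For membership, we evaluate on the matrices $\Lambda\Lambda^\top$ of the model, which have rank at most two and satisfy $\sigma_{ab}=0$.

A cubic is an off-diagonal $3\times3$-minor. Its largest variable is $\sigma_{kl}$, with coefficient $-\sigma_{ay}\sigma_{bx}$.

In a quartic, the only diagonal position of the $4\times4$-minor is $(i,i)$. Its cofactor vanishes on $\Lambda\Lambda^\top$, so the minor still vanishes when this entry is set to zero. The other two summands vanish as well. The largest variable is $\sigma_{kl}$, with coefficient
$$[\,a\,i\,u\mid b\,i\,v\,]-\sigma_{iv}\sigma_{ai}\sigma_{bu}-\sigma_{ui}\sigma_{av}\sigma_{bi}=-\sigma_{ai}\sigma_{bi}\sigma_{uv}.$$

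For a quintic, let $\tau=(\Lambda\Lambda^\top)_{ii}$. The rank condition gives
$$[\,a\,i\,k\mid b\,i\,l\,]=\tau\,\sigma_{al}\sigma_{bk},\qquad[\,i\,u\,u'\mid i\,v\,v'\,]=-\tau\,[\,u\,u'\mid v\,v'\,],$$
so the quintic vanishes. We now compare monomials after collapsing. The marked monomial is the unique largest one in the first summand. Each monomial of $[\,i\,u\,u'\mid i\,v\,v'\,]$ arises from $\sigma_{ii}\sigma_{uv}\sigma_{u'v'}$ by successively replacing pairs of chords by thrackles, and so is no larger than it. Since $\sigma_{\alpha l}\sigma_{\beta k}\sigma_{ii}\prec\sigma_{\alpha i}\sigma_{\beta i}\sigma_{kl}$, all monomials of the second summand are smaller than the marked one.

A zigzag involves no diagonal entry, by (2). Since $L^\top JL=\det(L)J$ for every $2\times2$ matrix $L$, it evaluates to a multiple of $\Lambda_aJ^{2n}\Lambda_b^\top=\pm\sigma_{ab}=0$. Its largest variable is $\sigma_{k_nl_n}$, which occurs only in the block $\Sigma_{Y_n,X_n}$. The coefficient of this variable is $\pm\sigma_{bx_n}$ times the analogous product with $n-1$ in place of $n$ and $y_n$ in place of $b$. Iterating gives the marked monomial. ∎

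Assume for now that $A$ and $B$ are nonempty. Let $\mathcal J\subseteq P_W$ be the ideal generated by $\sigma_{\alpha\beta}$ and the collapses of all marked monomials. Let $\mathcal S$ be the set of bipartite monomials of $P_W$ without loops in $C$.

**Proposition 3.8.** *There is an injective map $\varphi:\mathcal S\to\mathcal S\cap\mathcal J$ with $\deg\varphi(\mu)=\deg(\sigma_{\alpha\beta}\mu)$.*

*Proof.* If $\sigma_{\alpha\beta}\mu$ is bipartite, put $\varphi(\mu)=\sigma_{\alpha\beta}\mu$. Suppose from now on that it is not. We choose a particular 2-coloring of $\mu$ and insert $\alpha$ and $\beta$ into one color class. Claims 1 and 2 describe the coloring, Claim 3 gives injectivity, and Claim 4 gives membership in $\mathcal J$.

The chords disjoint from $(\beta,\alpha)$ are exactly the *$C$-chords*, those with both endpoints in $C$. So every proper 2-coloring of $\Gamma(\mu)$ has $C$-chords of both colors. In particular, $\mu$ contains none of $(\beta,\beta)$, $(\beta,\alpha)$, $(\alpha,\alpha)$, each of which is disjoint from all $C$-chords.

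Let $\kappa=(k,l)$ be the largest chord of $\mu$ in the order (1). It is a $C$-chord, every chord of $\mu$ begins at or before $k$, and none lies inside $\kappa$. A chord $(x,y)$ of $\mu$ that meets $\kappa$ satisfies
$$x\le k\le y.\tag{3}$$
Two chords satisfying (3) are disjoint only if one lies inside the other.

In the component of $\kappa$ in $\Gamma(\mu)$, color a chord blue or red according to whether its distance from $\kappa$ is even or odd. In the other components, color a chord red if some chord of $\mu$ lies inside it, and blue otherwise. As $\Gamma(\mu)$ has no triangle, the coloring is proper. All blue chords satisfy (3), and no red chord is isolated.

List the red chords without endpoint $\beta$, with multiplicity, as $e_s=(x_s,y_s)$, where
$$x_1\le\dots\le x_r\le y_1\le\dots\le y_r .$$
There is a red $C$-chord, so $x_r\in C$. Call $e_s$ *low* if $y_s<k$. Otherwise $e_s$ satisfies (3), and exactly one of two cases occurs: it lies inside a blue chord, and we call it *inner*, or a blue chord lies inside it, and we call it *outer*.

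**Claim 1:** *If $e_s$ is inner, then $s>1$, and $e_{s-1}$ and $e_s$ lie inside a common blue chord. Consequently, if some $e_s$ is outer, then so is every $e_t$ with $t>s$.*

Suppose that the first assertion fails. By monotonicity, no blue chord then has inside it both some $e_t$ with $t<s$ and some $e_{t'}$ with $t'\ge s$. Let $U$ consist of the inner chords $e_t$ with $t\ge s$ and all their neighbors.

A blue chord $g\in U$ has such an $e_t$ inside it. Any neighbor $e$ of $g$ is red, so it meets $e_t$. Since $e$ is disjoint from $g$, it must also lie inside $g$. Hence $e=e_{t'}$ for some $t'\ge s$. It is inner, because $y_{t'}\ge y_s\ge k$. Thus $U$ is a union of components. It does not contain $\kappa$, as no chord lies inside $\kappa$. So $e_s$ is a red chord outside the component of $\kappa$ with no chord inside it, contrary to the coloring rule. For the second assertion, the successor of an outer chord is not low, and by the first assertion it is not inner. This proves Claim 1.

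Put $x_0=\alpha$ and define
$$E_s=(x_s,y_{s+1})\quad(0\le s<r),\qquad E_r=(\beta,x_r),\qquad \varphi(\mu)=M=\mu\cdot\frac{E_0E_1\cdots E_r}{e_1\cdots e_r}.$$
The monomial $M$ has the required degree. Color its new factors red. Every red chord $(\beta,q)$ of $M$ satisfies $x_r\le q\le y_1$, since it either equals $E_r$ or meets all the $e_s$. It follows that the red factors of $M$ form a thrackle, so $M$ is bipartite and properly colored.

For $1\le s<r$ we have $x_s<y_s\le y_{s+1}$, so $E_s$ is not a loop and $E_s\preceq e_s\prec\kappa$. Hence $M\in\mathcal S$, and $\kappa$ is still the largest chord. Moreover, $\sigma_{\alpha\beta}$ does not divide $M$, so $M$ differs from the values of $\varphi$ defined at the start of the proof. Let $K$ be the component of $\kappa$ in $\Gamma(M)$.

**Claim 2:** *Let $s<r$. If $e_{s+1}$ is inner, then $E_s$ lies inside a blue chord. Otherwise $E_s\in K$.*

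The inner case follows from Claim 1. If $e_{s+1}$ is low, then $E_s$ is adjacent to $\kappa$. If $e_{s+1}$ is outer, choose for each $t>s$ a blue chord $g_t$ inside $e_t$. Then $g_t$ is adjacent to both $E_{t-1}$ and $E_t$. Since $g_r$ begins after $x_r$, we have $x_r<k$, so $E_r$ is adjacent to $\kappa$. This gives a walk from $E_s$ to $\kappa$ and proves Claim 2.

**Claim 3:** *The monomial $M$ determines $\mu$.*

First, $M$ determines $\kappa$. It also determines $E_r$: by (3) and $x_r\le k$, the node $x_r$ is the least $q$ such that $(\beta,q)$ divides $M$.

Let $Q$ be the set of chords of $M$ without endpoint $\beta$ that either have odd distance from $\kappa$, or do not belong to $K$ and lie inside another chord of $M$. Let $M_Q$ be the product of all factors of $M$ that belong to $Q$, with multiplicity. By Claim 2, these factors include $E_0,\dots,E_{r-1}$.

Any further factor $g=(x,y)$ of $M_Q$ is blue. It therefore does not belong to $K$, and it lies inside a red chord, which does not belong to $K$ either. By Claim 2 and the absence of triangles, this red chord is none of $E_0,\dots,E_{r-1}$. So it is some $(\beta,q)$, and $k\le y<q\le y_1$. Then $e_1$ is not low. By Claim 1 it is outer, and so $E_0\in K$. Hence $g$ does not lie inside $E_0=(\alpha,y_1)$, which forces $x=\alpha$. Since $x_r\le y<y_1$, the chord $g=(\alpha,y)$ meets every $e_s$.

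Thus the further factors form a thrackle together with $e_1,\dots,e_r$, and
$$\mu=\frac{M}{M_QE_r}\cdot\theta\big(\deg(M_QE_r)-\epsilon_\alpha-\epsilon_\beta\big).$$
The right-hand side depends only on $M$, which proves Claim 3.

**Claim 4:** *The monomial $M$ lies in $\mathcal J$.*

We refer to the collapsed marked monomials by the names of their families. Suppose first that $e_1$ is low, so that $x_r\le y_1<k$. If $x_r<y_1$, then $E_0E_r\kappa$ is a cubic.

If $x_r=y_1=i$, then $E_0E_r=\sigma_{\alpha i}\sigma_{\beta i}$. Let $s<r$ be maximal with $x_s<i$. Then $e_{s+1}=(i,v)$ and $E_s=(u,v)$ with $u<i<v$. If $e_{s+1}$ is inner, then $E_s$ lies inside a blue chord $(u',v')$, and $E_0E_r\kappa E_s\sigma_{u'v'}$ is a quintic dividing $M$. Otherwise there is a blue chord $(k',l')$ with $i<k'<l'$ and $v\notin[k',l']$: take $\kappa$ if $e_{s+1}$ is low, and a blue chord inside $e_{s+1}$ if it is outer. If $u\in C$, then $E_0E_rE_s\sigma_{k'l'}$ is a quartic. If $u=\alpha$, then $E_sE_r\sigma_{k'l'}$ is a cubic.

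Suppose now that $e_1$ is not low. By Claim 1, all the $e_s$ are outer. Consider the sequences $0\le s_0<\dots<s_n=r$ with $x_{s_0}=\alpha$ such that, for each $j\ge1$, some blue chord $(k_j,l_j)$ lies inside
$$(x'_j,y'_j):=(x_{s_j},\,y_{s_{j-1}+1}).$$
The sequence $0,1,\dots,r$ is one of them. Choose one with $n$ minimal. Then $n\ge1$ because $x_r\in C$, and $x'_1\in C$ because $s_0$ cannot be omitted.

For $0<j<n$, the index $s_j$ cannot be omitted, so no blue chord lies inside $(x'_{j+1},y'_j)$. Applied to $(k_j,l_j)$ and $(k_{j+1},l_{j+1})$, this gives $k_j\le x'_{j+1}$ and $y'_j\le l_{j+1}$. Also $k_n\le k\le l_1$ by (3). Hence $x'_j,k_j,l_j,y'_j$ satisfy (2). The divisor $E_{s_0}\cdots E_{s_n}\prod_j\sigma_{k_jl_j}$ of $M$ is a zigzag if $n\ge2$ and a cubic if $n=1$. ∎

*Proof of Theorem 3.6.* All listed polynomials lie in $I(G)$, and their initial monomials are squarefree. Suppose that they are not a Gröbner basis. Then there is a nonzero multihomogeneous $f\in I(G)$ none of whose monomials is divisible by one of these initial monomials.

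The monomials of $f$ are bipartite, and they are reduced by Lemma 3.2(a). By Lemma 3.2(b), $\bar f$ is a nonzero combination of elements of $\mathcal S$. Let $\mu_1,\dots,\mu_N$ be the elements of $\mathcal S$ of degree $\deg\bar f-\epsilon_\alpha-\epsilon_\beta$. By Lemma 3.1,
$$\bar f\in L:=\operatorname{span}\{\operatorname{NF}(\sigma_{\alpha\beta}\mu_j):1\le j\le N\}.$$
In particular $N>0$, so $A$ and $B$ are nonempty. A monomial of $R$ with the same collapse as a marked monomial is itself marked. Therefore no monomial of $\bar f$ lies in $\mathcal J$.

On the other hand, each $\varphi(\mu_j)$ is the initial monomial of an element of $L$. To see this, use Lemma 3.7 to write $\varphi(\mu_j)=\nu\cdot\operatorname{in}(\bar f_0)$, where $f_0$ is a variable $\sigma_{ab}$ or a member of the four families, and $\nu$ is a monomial without loops in $C$. By Lemma 3.1, $\nu\bar f_0\equiv\sigma_{\alpha\beta}\operatorname{NF}(\nu g)$ for some $g$ without loops in $C$. By Lemma 2.3(b), $\operatorname{NF}(\nu g)$ is a combination of $\mu_1,\dots,\mu_N$. So $\operatorname{NF}(\nu\bar f_0)\in L$, and its initial monomial is $\varphi(\mu_j)$ by Lemma 2.3(a).

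Since $\dim L\le N$ and $\varphi$ is injective, the $\varphi(\mu_j)$ are all the initial monomials of $L$. Hence $\operatorname{in}(\bar f)\in\mathcal J$, a contradiction. ∎

## 4. Invariants of Models with Many Factors

Let $m$ be arbitrary. A pair of observed nodes is *private* if it has exactly one joint parent, and *shared* if it has at least two. In this section we assume that **no node belongs to two shared pairs**, and we order $V$ so that every shared pair consists of consecutive nodes. The factors may overlap in any pattern, including cycles, and a shared pair may have any number of parents.

With this order, the thrackle on four distinct nodes contains no shared pair. Hence, if two disjoint private chords have the same parent, their product minus the corresponding thrackle lies in $I(G)$. We call it a *private tetrad*. For the same reason, we obtain a sorting order by first comparing the total degree in the shared variables and then breaking ties by any sorting order. We call such an order *adapted*.

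**Definition 4.1.** A *deficient system* is a set $U$ of private and shared pairs together with, for each $h\in\mathcal H$, a partition of $\{e\in U:h\in\operatorname{jpa}(e)\}$ into blocks, such that

(i) the pairs in each block are pairwise disjoint, and at most one of them is private;

(ii) the total number of blocks, summed over all $h$, is less than $|U|$.

Name the two nodes of each $e\in U$ as $i_e$ and $j_e$, in either order. The *matrix of the system* is the $U\times U$ matrix $N$ with $N_{ee'}=\sigma_{i_ej_{e'}}$ if $e$ and $e'$ lie in a common block, and $N_{ee'}=0$ otherwise. In particular, $N_{ee}=\sigma_e$.

**Theorem 4.2.** *Suppose that no node belongs to two shared pairs. Then every sorting order, and in particular every circular order, is delightful for $G$. For an adapted order, a Gröbner basis of $I(G)$ consists of*

1. *the variables $\sigma_e$ with $\operatorname{jpa}(e)=\emptyset$,*
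2. *the private tetrads,*
3. *the determinants $\det N$ of the deficient systems.*

*Proof.* Fix an adapted order.

**Claim 1:** *Each $\det N$ lies in $I(G)$ and has initial monomial $\prod_{e\in U}\sigma_e$.*

Let $e\ne e'$ lie in a common block for $h$. One of them is shared, and $\{i_e,j_{e'}\}$ has exactly one node in common with it. So $\{i_e,j_{e'}\}$ is private with parent $h$. In particular, $e$ and $e'$ lie in no other common block. On the model we therefore have
$$N=\sum_{h}\ \sum_{Q\text{ a block for }h}\big(\lambda_{i_eh}\mathbf 1_{e\in Q}\big)_{e\in U}\ \big(\lambda_{j_eh}\mathbf 1_{e\in Q}\big)_{e\in U}^{\top}.$$
By (ii), this matrix is singular. Shared variables occur only on the diagonal of $N$, and the submatrix indexed by the private pairs is diagonal. So the diagonal term is the unique term of $\det N$ of highest degree in the shared variables. This proves Claim 1.

**Claim 2:** *Every monomial $\mu$ that is not colorable is divisible by the initial monomial of a listed polynomial.*

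We may assume that each chord of $\mu$ has a joint parent, and that private chords of $\mu$ with the same parent meet. For each shared chord $e$ of $\mu$, let
$$L(e)=\{h\in\operatorname{jpa}(e): e\text{ meets all private chords of }\mu\text{ with parent }h\}.$$
If the sets $L(e)$ had distinct representatives, we could assign to each $h$ its private chords and all copies of the shared chord that it represents, if any. Then $\mu$ would be colorable. By Hall's marriage theorem, there is thus a set $U_0$ of shared chords of $\mu$ with $|\bigcup_{e\in U_0}L(e)|<|U_0|$.

For $e\in U_0$ and $h\in\operatorname{jpa}(e)\setminus L(e)$, choose a private chord $w(e,h)$ of $\mu$ that has parent $h$ and is disjoint from $e$. Let $U_1$ be the set of chosen chords, and let $U=U_0\cup U_1$. The blocks for $h$ are $\{e\in U_0:h\in L(e)\}$, if this set is nonempty, and $\{w\}\cup\{e\in U_0:w(e,h)=w\}$ for each $w\in U_1$ with parent $h$. There are $|\bigcup_{e\in U_0}L(e)|+|U_1|<|U|$ blocks. So we have a deficient system, and $\prod_{e\in U}\sigma_e$ divides $\mu$. This proves Claim 2.

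By Lemma 2.1, colorable monomials are standard for every sorting order. With the two claims, this proves the Gröbner basis statement and shows that the colorable monomials form a basis of $R/I(G)$. Hence they are exactly the standard monomials for every sorting order, which means that every such order is delightful. ∎

We now specialize to a *chain*: the set $c_t=\operatorname{ch}(h_t)\cap\operatorname{ch}(h_{t+1})$ has two elements for each $t<m$, and nonconsecutive factors have no common child.

For $u<v$ put $n=v-u+1$. Choose private pairs $g_0\subseteq\operatorname{ch}(h_u)\setminus c_u$ and $g_n\subseteq\operatorname{ch}(h_v)\setminus c_{v-1}$, and let $g_j=c_{u+j-1}$ for $0<j<n$. Let $q_j$ be the thrackle on the four nodes of $g_{j-1}\cup g_j$. Define the *continuant* $D_n$ by
$$D_{-1}=1,\qquad D_0=\sigma_{g_0},\qquad D_j=\sigma_{g_j}D_{j-1}-q_jD_{j-2}.$$
For $n=2$ these are the hexads of [DGPS].

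**Corollary 4.3.** *For a chain and any circular term order, the variables $\sigma_e$ with $\operatorname{jpa}(e)=\emptyset$, the private tetrads and the continuants form a Gröbner basis of $I(G)$. The continuant $D_n$ has degree $n+1$, involves $3n+1$ variables and has $F_{n+2}$ terms, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. If $m\ge2$ and both $h_1$ and $h_m$ have at least four children, the largest degree of a minimal generator of the initial ideal is $m+1$.*

*Proof.* The blocks $\{g_{j-1},g_j\}$ for $h_{u+j-1}$ form a deficient system with a tridiagonal matrix. Name the nodes of $g_0,g_1,\dots$ successively so that the two off-diagonal entries of the $j$th block have product $q_j$. Then the determinant is $D_n$, so $D_n\in I(G)$. Since $q_j\prec\sigma_{g_{j-1}}\sigma_{g_j}$, its initial monomial is $\sigma_{g_0}\cdots\sigma_{g_n}$.

Let $\mu$ and $L$ be as in Claim 2 above. In each maximal run of consecutive pairs $c_t$ dividing $\mu$, let $u$ be the first index with $h_u\notin L(c_u)$, or $u=\infty$ if there is none. Assign $h_t$ to $c_t$ for $t<u$, and $h_{t+1}$ to $c_t$ for $t\ge u$. All assigned factors are distinct. As $\mu$ is not colorable, some run has an index $t\ge u$ with $h_{t+1}\notin L(c_t)$. With $v=t+1$, the definition of $L$ supplies chords $g_0$ and $g_n$ such that $\sigma_{g_0}\cdots\sigma_{g_n}$ divides $\mu$. This proves the Gröbner basis statement.

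The two variables of $q_j$ are private with parent $h_{u+j-1}$ and differ from $\sigma_{g_0}$ and $\sigma_{g_n}$. So there are $(n+1)+2n$ distinct variables, no terms cancel, and the numbers of terms obey the Fibonacci recursion. Under the last hypothesis, the value $n=m$ occurs. Omitting any one factor of $\sigma_{g_0}\cdots\sigma_{g_m}$ leaves $m$ chords that can be assigned, in order, to $h_1,\dots,h_m$. So this monomial is a minimal generator. ∎

## 5. Conclusion and Open Questions

We determined generators and a Gröbner basis for all sparse two-factor models, and a Gröbner basis for all models whose shared pairs are disjoint. This settles the conjecture and both questions of [DGPS]. The computer-assisted theorem of [BD] is used only to pass from $I_{p,2}$ to minors and pentads. The Gröbner basis theorems do not depend on it.

For three or more factors with unrestricted overlaps, the problem contains the full three-factor model, which our results do not cover. Two intermediate problems seem more accessible.

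**Question 1.** The degrees in Theorem 3.6 grow with the overlap, whereas $I_{p,2}$ has a Gröbner basis of degree at most five for a different term order [BD]. Do sparse two-factor models have Gröbner bases of uniformly bounded degree?

**Question 2.** Can Theorems 3.3 and 4.2 be combined to give generators for chains of factors with overlaps of arbitrary size?
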